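# Error contrasts and the $R$-risk of weighted means in meta-analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short self-contained proof is given of Rukhin's theorem on weighted means statistics in the random-effects model. The canonical form of the risk is read off from one eigenvector relation. For large heterogeneity variance, the limiting risk is shown to be $2/(n-1)$ plus a mean square, which gives the lower bound and its equality case at once. The published condition for improving on the sample mean is false unless the quadratic form is normalized. It is proved here under a normalization which excludes no estimator, as a consequence of a less restrictive, scale invariant condition.

## 1. Common mean estimation in meta-analysis: The setting

Suppose that $n$ studies report independent normal estimates of an effect $\mu$. Their known within-study variances take $p\ge2$ distinct positive values $s_1^2<\dots<s_p^2$, with multiplicities $\nu_1,\dots,\nu_p$. Thus

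$$
x_{i\ell}\sim N(\mu,\tau^2+s_i^2),\qquad i=1,\dots,p,\quad \ell=1,\dots,\nu_i,
$$

where the heterogeneity variance $\tau^2\ge0$ is unknown. Let $\bar x_i$ and $u_i^2$ be the mean and the sample variance of the $i$th group, with $u_i^2=0$ if $\nu_i=1$. Let $\bar x$ be the mean of all $n$ observations. If $\tau^2$ were given, one would use

$$
\hat\mu_{\rm opt}=\sum_i\frac{\nu_i\bar x_i}{\tau^2+s_i^2}\Big/\sum_i\frac{\nu_i}{\tau^2+s_i^2}.
$$

Rukhin [6] measures the quality of an estimator $\delta$ by its $R$-risk,

$$
R(\delta,\tau^2)=\frac{E(\delta-\hat\mu_{\rm opt})^2}{\operatorname{Var}(\bar x)-\operatorname{Var}(\hat\mu_{\rm opt})},
$$

which is identically one for $\delta=\bar x$. His Theorem 2.1 concerns $n>3$ and weights governed by a quadratic form. It finds the limit of $R$ as $\tau^2\to\infty$, bounds this limit below by $2/(n-1)$, and identifies the optimal form. It also states that $\bar x$ is not minimax, and gives a condition for improving on it.

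In [6] the canonical variables are obtained from partial fraction decompositions and a series of polynomial and matrix identities. The theorem is then proved in a separate supplement [7]. I know of no other proof. The supplement was not available to me, so my comparison is with the main text of [6], and some elementary steps below may also occur in [7].

The present proof needs one relation between contrast vectors and one completion of a square, followed by a monotonicity argument for the comparison with $\bar x$. The tools are classical. Error contrasts are due to Patterson and Thompson [5], and their diagonalization in models with two variance components appears in Olsen, Seely and Birkes [4]. The eigenvectors are those of a linearly constrained eigenvalue problem, as in Golub [2]. The use of an inverse $\chi^2$ moment is familiar from James and Stein [3].

One assertion of the theorem needs a correction. The condition for improving on $\bar x$, formula (2.10) of [6], changes when the quadratic form is multiplied by a constant, although the estimator does not. **Without a normalization this assertion is false.** We prove it whenever the smallest coefficient of the form is at least one, which can always be arranged by rescaling. All the other assertions are proved as stated in [6].

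Section 2 contains the theorem and its proof. Section 3 gives the counterexample and shows that the constant one in the normalization cannot be lowered. The canonical representation is derived in the Appendix. No result of [6] or [7] is assumed.

## 2. Risk of weighted means statistics

### 2.1. Error contrasts and quadratic forms

Throughout, $i$ runs over $1,\dots,p$, $j$ over $1,\dots,p-1$, and $k$ over $1,\dots,n-1$.

The function $\xi\mapsto\sum_i\nu_i/(s_i^2-\xi)$ increases from $-\infty$ to $\infty$ on $(s_j^2,s_{j+1}^2)$. Denote its zero there by $t_j^2$, and put

$$
b_j=\Big[\sum_i\frac{\nu_i}{(s_i^2-t_j^2)^2}\Big]^{-1},\qquad
y_j=\sqrt{b_j}\sum_i\frac{\nu_i\bar x_i}{s_i^2-t_j^2}. \tag{2.1}
$$

These are the quantities $t_j^2,b_j,y_j$ of [6].

To treat multiplicities on the same footing, choose $\nu_i-1$ orthonormal contrasts within the $i$th group. Their squares add up to $(\nu_i-1)u_i^2$. List all these contrasts as $y_p,\dots,y_{n-1}$, and set $t_k^2=s_i^2$ and $b_k=0$ when $y_k$ comes from group $i$. Write $v_k=\tau^2+t_k^2$.

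By Lemma A.1, the variables $z_k=y_k/\sqrt{v_k}$ are independent standard normal, they are independent of $\hat\mu_{\rm opt}$, and

$$
\hat\mu_{\rm opt}=\bar x-\sum_j\frac{\sqrt{b_j}\,y_j}{v_j},\qquad
\operatorname{Var}(\bar x)-\operatorname{Var}(\hat\mu_{\rm opt})=\sum_j\frac{b_j}{v_j}. \tag{2.2}
$$

The quadratic forms of interest have positive coefficients and can be written as

$$
q=\sum_jq_jy_j^2+\sum_i(\nu_i-1)r_iu_i^2=\sum_kq_ky_k^2, \tag{2.3}
$$

where $q_k=r_i$ for a contrast within group $i$. When $\nu_i=1$, the number $r_i$ does not enter $q$ and is not counted as a coefficient.

### 2.2. The $R$-risk and a completion of the square

As in [6], we consider the estimators

$$
\delta=\bar x-\sum_j\sqrt{b_j}\,w_jy_j,\qquad 0\le w_j\le t_j^{-2}, \tag{2.4}
$$

where the $w_j$ are measurable functions of $y=(y_1,\dots,y_{n-1})$. By (2.2),

$$
R(\delta,\tau^2)=E\Big[\sum_j\sqrt{\pi_j}\,z_j(v_jw_j-1)\Big]^2,\qquad
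\pi_j=\frac{b_j/v_j}{\sum_k b_k/v_k}. \tag{2.5}
$$

If the weights are even in every $y_k$, the cross terms in (2.5) have zero mean. Since $\hat\mu_{\rm opt}$ is unbiased and independent of $y$, the inequality $R(\delta,\tau^2)<1$ is equivalent to $E(\delta-\mu)^2<\operatorname{Var}(\bar x)$.

For $a>0$ and a positive vector $\lambda=(\lambda_1,\dots,\lambda_{n-1})$, define

$$
F_j(a,\lambda)=E\,z_j^2\Big(\frac{a}{\sum_k\lambda_kz_k^2}-1\Big)^2 .
$$

**Proposition 2.1.** *Let $n>3$, $\theta=z/\|z\|$ and $h=\sum_k\lambda_k\theta_k^2$. Then*

$$
F_j(a,\lambda)=\frac2{n-1}+\frac1{n-3}\,E\,\theta_j^2\Big(\frac ah-(n-3)\Big)^2. \tag{2.6}
$$

*If positive numbers $\alpha,\beta_1,\dots,\beta_{p-1}$ satisfy*

$$
\alpha\sum_j\beta_j\lambda_j^2\le2(n-3)\big(\min_k\lambda_k\big)\sum_j\beta_j\lambda_j, \tag{2.7}
$$

*then $\sum_j\beta_jF_j(\alpha\lambda_j,\lambda)\le\sum_j\beta_j$. This inequality is strict when the $\lambda_k$ are not all equal.*

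**Proof.** The direction $\theta$ is uniform on the unit sphere and independent of $\|z\|^2\sim\chi^2_{n-1}$. Also $E\|z\|^{-2}=1/(n-3)$. Expanding the square in the definition of $F_j$ gives

$$
F_j(a,\lambda)=1+a\,E\,\frac{\theta_j^2}{h}\Big(\frac{a}{(n-3)h}-2\Big). \tag{2.8}
$$

This is (2.6), because $E\theta_j^2=1/(n-1)$.

For the second claim, use the formula $1/T=\int_0^\infty e^{-\xi T}d\xi$, a standard device for negative moments (cf. [1]). It gives

$$
E\frac{\theta_j^2}{h}=E\frac{z_j^2}{\sum_k\lambda_kz_k^2}=\phi(\lambda_j),\qquad
\phi(u)=\int_0^\infty\frac{\prod_k(1+2\lambda_k\xi)^{-1/2}}{1+2u\xi}\,d\xi .
$$

The function $\phi$ is positive and decreasing on $(0,\infty)$. Put $L=2(n-3)\min_k\lambda_k/\alpha$. Applying first $h\ge\min_k\lambda_k$ in (2.8), and then the monotonicity of $\phi$, we get

$$
F_j(\alpha\lambda_j,\lambda)-1
\le\frac{2\alpha}{L}\,\lambda_j(\lambda_j-L)\,\phi(\lambda_j)
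\le\frac{2\alpha}{L}\,\lambda_j(\lambda_j-L)\,\phi(L).
$$

The last step is the usual one in the proof of Chebyshev's order inequality. Now multiply by $\beta_j$ and sum. The right-hand side becomes nonpositive, since (2.7) says that $\sum_j\beta_j\lambda_j(\lambda_j-L)\le0$. If the $\lambda_k$ are not all equal, then $h>\min_k\lambda_k$ almost surely, and the first inequality is strict. $\square$

### 2.3. Asymptotic optimality and improvement on the sample mean

The estimators to be compared with $\bar x$ have the weights

$$
w_j=\min\Big(\frac{\alpha q_j}{q},\frac1{t_j^2}\Big). \tag{2.9}
$$

Define

$$
c_1=\frac{(\min_kq_k)\sum_jb_jq_j}{\sum_jb_jq_j^2},\qquad
c_2=\frac{(\min_kq_kt_k^2)\sum_jb_jq_j}{\sum_jb_jq_j^2t_j^2},\qquad
\kappa=\frac{\min_kq_kt_k^2}{\max_kq_kt_k^2}.
$$

These three numbers lie in $(0,1]$, and $c_2\ge\kappa$. Like the weights (2.9), they do not change when $q$ is multiplied by a positive constant. In this notation the condition printed in [6] is

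$$
0<\alpha\le2(n-3)\,\kappa^2\,\frac{\sum_jb_jq_j}{\sum_jb_jq_j^2}. \tag{2.10}
$$

Finally, put $S=\sum_kq_kz_k^2$. Equivalently, $S=\sum_jq_jz_j^2+\sum_ir_i\chi^2_{\nu_i-1}$, with all the summands independent.

**Theorem 2.1.** *Let $n>3$, and let $q$ be a form (2.3) with positive coefficients.*

*(i) Suppose that $\delta$ is given by (2.4), and that $w_j\sim\alpha_j/q$ as $q\to\infty$, where $0<\alpha_j<\infty$. Then*

$$
\lim_{\tau^2\to\infty}R(\delta,\tau^2)
=1-\frac1{\sum_jb_j}\sum_jb_j\Big[2\alpha_jE\frac{z_j^2}{S}-\alpha_j^2E\frac{z_j^2}{S^2}\Big]\ge\frac2{n-1}. \tag{2.11}
$$

*The bound is attained if and only if all the coefficients of $q$ have a common value $c$ and $\alpha_j\equiv(n-3)c$.*

*(ii) Suppose that $\delta$ has the weights (2.9), with*

$$
0<\alpha\le2(n-3)\min(c_1,c_2). \tag{2.12}
$$

*Then $R(\delta,\tau^2)<1$ for every $\tau^2\ge0$. Moreover $\sup_{\tau^2}R(\delta,\tau^2)<1$, unless all the coefficients are equal and $\alpha=2(n-3)$. In particular, $\bar x$ is inadmissible and is not $R$-minimax.*

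*(iii) Suppose that $\min_kq_k\ge1$, or merely that $\min_kq_k\ge\kappa$. Then (2.10) implies $\sup_{\tau^2}R(\delta,\tau^2)<1$ for the weights (2.9).*

**Proof.** (i) The product $qw_j$ converges as $q\to\infty$, and $w_j\le t_j^{-2}$. Hence $qw_j$ is bounded.

Write $y_k=\sqrt{v_k}z_k$ with the same $z$ for all $\tau^2$. The ratios $v_k/v_j$ are bounded away from zero and tend to one as $\tau^2\to\infty$. So for $z\ne0$,

$$
v_jw_j=\frac{qw_j}{\sum_kq_k(v_k/v_j)z_k^2}\longrightarrow\frac{\alpha_j}{S},
\qquad 0\le v_jw_j\le\frac K{\|z\|^2},
$$

with $K$ independent of $\tau^2$ and $z$. The integrand in (2.5) is therefore bounded by a fixed multiple of $\|z\|^{-2}+\|z\|^2$, which is integrable for $n>3$.

We may thus pass to the limit in (2.5). The limiting cross terms vanish because $S$ is even in each $z_k$, and

$$
\lim_{\tau^2\to\infty}R(\delta,\tau^2)=\frac{\sum_jb_jF_j\big(\alpha_j,(q_1,\dots,q_{n-1})\big)}{\sum_jb_j}. \tag{2.13}
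$$

Expanding the square in $F_j$ gives the formula in (2.11), and (2.6) gives the lower bound.

By (2.6), the bound is attained exactly when $\sum_kq_k\theta_k^2=\alpha_j/(n-3)$ almost surely for every $j$. By continuity this identity then holds on the whole sphere, so it is equivalent to $q_k=\alpha_j/(n-3)$ for all $k$ and $j$.

(ii) Since $1/v_j\le t_j^{-2}$, truncating $\alpha q_j/q$ at $t_j^{-2}$ can only bring it closer to $1/v_j$, as noted in [6, Section 2.3]. It brings it strictly closer on the event $q<\alpha q_jt_j^2$, which has positive probability. The weights are even, so (2.5) yields

$$
R(\delta,\tau^2)<\sum_j\pi_jF_j(\alpha\lambda_j,\lambda),\qquad\lambda_k=q_kv_k .
$$

By (2.12),

$$
\begin{aligned}
\alpha\sum_jb_jq_j^2(\tau^2+t_j^2)
&\le2(n-3)\big(\tau^2\min_kq_k+\min_kq_kt_k^2\big)\sum_jb_jq_j\\
&\le2(n-3)\big(\min_k\lambda_k\big)\sum_jb_jq_j .
\end{aligned}
$$

This is (2.7) with $\beta_j=b_j/v_j$. Proposition 2.1 now gives $R(\delta,\tau^2)<1$.

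The weights (2.9) satisfy the assumption of (i) with $\alpha_j=\alpha q_j$. They are continuous in $y\neq0$, so the dominating function found in (i) shows that $R$ is continuous in $\tau^2\ge0$. Its supremum is therefore below one as soon as its limit (2.13) is.

If the $q_k$ are not all equal, this limit is below one by Proposition 2.1 with $\lambda_k=q_k$ and $\beta_j=b_j$. Indeed, (2.7) then reads $\alpha\le2(n-3)c_1$. If the $q_k$ are all equal, (2.6) gives, for any $\alpha>0$,

$$
\lim_{\tau^2\to\infty}R(\delta,\tau^2)=\frac2{n-1}+\frac{(\alpha-n+3)^2}{(n-1)(n-3)}, \tag{2.14}
$$

which is below one exactly when $\alpha<2(n-3)$.

(iii) The upper bound in (2.10) is

$$
2(n-3)\frac{\kappa^2c_1}{\min_kq_k}\le2(n-3)\kappa c_1\le2(n-3)\min(c_1,c_2),
$$

so (2.12) holds. If the coefficients are equal, then $\kappa<1$, because $t_1^2$ differs from every other $t_k^2$. In that case $\alpha<2(n-3)$, so the exception in (ii) does not occur. $\square$

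## 3. Example: Two distinct uncertainties

Let $p=2$, and let all the coefficients of $q$ be equal to $c$. Then $t_1^2=(\nu_2s_1^2+\nu_1s_2^2)/n$, and (2.9) becomes

$$
w_1=\min\Big(\frac{\alpha}{\sum_{i,\ell}(x_{i\ell}-\bar x)^2},\frac1{t_1^2}\Big),
$$

which does not involve $c$. By (2.14), the limiting risk exceeds one whenever $\alpha>2(n-3)$.

Suppose first that $\nu_1,\nu_2\ge2$. Then $\kappa=s_1^2/s_2^2$, and (2.10) reads

$$
0<\alpha\le\frac{2(n-3)s_1^4}{c\,s_2^4}.
$$

For any $c<1$ we can choose the variances so that $c<s_1^4/s_2^4<1$. The condition then admits some $\alpha>2(n-3)$, and the corresponding estimator is worse than $\bar x$ for all large $\tau^2$. Thus (2.10) alone is not sufficient, and the requirement $\min_kq_k\ge1$ cannot be replaced by $\min_kq_k\ge c$ for any absolute constant $c<1$.

For a numerical instance take $\nu_1=\nu_2=2$, $s_1^2=1$, $s_2^2=2$ and $c=1/6$. Then $\alpha=3$ satisfies (2.10), while (2.14) gives $R(\delta,\tau^2)\to2$. Here $\delta$ is the Hedges estimator, and this value agrees with its limiting risk $2/(n-3)$ recorded in [6].

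Suppose next that $\nu_1=1$, so that one study is more precise than all the others. Then $\min_kt_k^2=t_1^2$ and $c_1=c_2=1$. Condition (2.12) becomes $0<\alpha\le2(n-3)$. By (2.14), this range is necessary as well as sufficient for improving on $\bar x$. For $c=1$, the upper bound in (2.10) is smaller by the factor $t_1^4/s_2^4$.

## 4. Conclusions

Once all $n-1$ contrasts are treated alike, repeated uncertainties need no separate argument, and the $R$-risk is an expectation over one standard normal vector. Identity (2.6) then explains the asymptotic part of Rukhin's theorem. The term $2/(n-1)$ is due to the random length of this vector. The remaining term vanishes only if the form does not depend on its direction and the constants $\alpha_j$ are chosen correctly.

The same identity leads to the comparison with the sample mean. Condition (2.12) is preferable to (2.10) for this purpose, since it is valid for every scaling of the quadratic form.

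## Appendix

### A.1. Orthonormal contrasts and the optimal weighted mean

Let $x\in\mathbb R^n$ be the vector of all observations, $e$ the vector of ones, and $D$ the diagonal matrix of within-study variances. Then $x$ has covariance matrix $C=\tau^2I+D$, and $\hat\mu_{\rm opt}=e^{\rm T}C^{-1}x/e^{\rm T}C^{-1}e$.

**Lemma A.1.** *The variables $y_1,\dots,y_{n-1}$ are orthonormal contrasts with $y_k\sim N(0,v_k)$. Together with $\hat\mu_{\rm opt}$ they are mutually independent, and (2.2) holds.*

**Proof.** Write $y_k=g_k^{\rm T}x$. By (2.1), $g_j=\sqrt{b_j}(D-t_j^2I)^{-1}e$ for $j<p$. For $k\ge p$, the vector $g_k$ is a unit contrast supported on one group. In both cases the definitions give

$$
\|g_k\|=1,\qquad e^{\rm T}g_k=0,\qquad Cg_k=v_kg_k+\sqrt{b_k}\,e. \tag{A.1}
$$

Hence $g_m^{\rm T}Cg_k=v_k\,g_m^{\rm T}g_k$. As $C$ is symmetric, $g_m^{\rm T}g_k=0$ whenever $v_m\ne v_k$. Equal values occur only for contrasts within the same group, and these were chosen orthogonal. So the $g_k$ form an orthonormal basis of $e^\perp$, and the $y_k$ are uncorrelated with mean zero and variances $v_k$.

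Also by (A.1),

$$
\operatorname{Cov}(\bar x,y_k)=\frac{e^{\rm T}Cg_k}{n}=\sqrt{b_k},\qquad
\operatorname{Cov}(\hat\mu_{\rm opt},y_k)=\frac{e^{\rm T}g_k}{e^{\rm T}C^{-1}e}=0 .
$$

Joint normality gives the asserted independence.

The difference $\bar x-\hat\mu_{\rm opt}$ is a contrast, so it equals $\sum_k\gamma_ky_k$ for some constants $\gamma_k$. Taking its covariance with $y_k$ gives $\gamma_k=\sqrt{b_k}/v_k$, which is the first identity in (2.2). The second follows by independence. $\square$

## References

[1] Cressie, N., Davis, A.S., Folks, J.L. and Policello, G.E. (1981). The moment-generating function and negative integer moments. *Amer. Statist.* **35** 148–150.

[2] Golub, G.H. (1973). Some modified matrix eigenvalue problems. *SIAM Rev.* **15** 318–334.

[3] James, W. and Stein, C. (1961). Estimation with quadratic loss. In *Proc. 4th Berkeley Sympos. Math. Statist. Probab.* **I** 361–379. Berkeley: Univ. California Press.

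[4] Olsen, A., Seely, J. and Birkes, D. (1976). Invariant quadratic unbiased estimation for two variance components. *Ann. Statist.* **4** 878–890.

[5] Patterson, H.D. and Thompson, R. (1971). Recovery of inter-block information when block sizes are unequal. *Biometrika* **58** 545–554.

[6] Rukhin, A.L. (2014). Restricted likelihood representation and decision-theoretic aspects of meta-analysis. *Bernoulli* **20** 1979–1998. arXiv:1311.3969.

[7] Rukhin, A.L. (2014). Electronic supplement to [6]. DOI:10.3150/13-BEJ547SUPP.
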